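\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\p}{\partial}

\begin{document}

\title{An elementary construction of torus bundle Liouville domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang's torus bundle Liouville domains are built from matrices in $SL(n,\Zbb)$
with real spectrum. We give a short proof of his result that $n-2$ eigenvalues
of such a matrix can be approximately prescribed, the other two being large and
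small. The eigenvalues form a level set of one explicit rational function, and
the intermediate value theorem replaces the ergodic argument. We also carry out
the passage from a contact contraction to a Liouville domain without creating
corners.
\end{abstract}

\maketitle

A \emph{Liouville domain} is a compact manifold $W^{2n}$ with a $1$-form $\eta$
such that $d\eta$ is symplectic and the vector field $X$ defined by
$i_X d\eta=\eta$ points transversely out of $\p W$. Its \emph{skeleton} $\Sk(W)$
consists of the points whose forward $X$-trajectories never leave $W$. When $X$
is gradient-like for a Morse function, the domain is called \emph{Weinstein},
and it then has no homology above degree $n$.

Liouville domains which violate this bound were found by McDuff \cite{McD91},
and later by Geiges \cite{Gei95}, Mitsumatsu \cite{Mit95} and
Massot--Niederkr\"uger--Wendl \cite{MNW13}. Huang \cite{Hua19} obtained examples
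in every dimension $2n\geq 4$ from automorphisms of the torus $T^n$, and Breen
and Christian \cite{BC21} showed that these examples are stably Weinstein. The
automorphisms are supplied by \cite[Proposition A.1]{Hua19}, a result which
Huang credits to a discussion with Diogo. The purpose of this note is to give a
simple proof of that result, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $n\geq 2$, $\epsilon>0$ and $\mu_1,\dots,\mu_{n-2}\in\Rbb$. Some
$A\in SL(n,\Zbb)$ is conjugate in $SL(n,\Rbb)$ to a diagonal matrix whose
entries $\lambda_1,\dots,\lambda_n$ are distinct and satisfy
\begin{enumerate}
\item $\abs{\lambda_i-\mu_i}<\epsilon$ for $1\leq i\leq n-2$;
\item $\abs{\lambda_{n-1}}>1/\epsilon$ and $\abs{\lambda_n}<\epsilon$;
\item $0<\lambda_n<\abs{\lambda_i}\neq 1$ for $1\leq i\leq n-1$.
\end{enumerate}
\end{theorem}

Conditions (1) and (2) are those of Huang. Condition (3) is what the geometric
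application needs, and here it comes at no extra cost. The proof is given in
Appendix \ref{app}, which uses nothing from the rest of the note.

The argument in \cite{Hua19} eliminates $\lambda_{n-1}$ and $\lambda_n$ from
Vieta's relations, solves the remaining system approximately by the ergodicity
of an irrational translation of $T^{n-2}$, and then corrects the error using the
inverse function theorem. We aim at \emph{rational} targets instead. After
clearing denominators the characteristic polynomial can simply be written down,
so there is no system to solve and no error to correct.

The ingredients are classical. That the roots of $p-kq$ approach those of $q$ as
$k\to\infty$ is the principle behind the root locus method of control theory.
Producing algebraic units by giving a split polynomial a small perturbation is
familiar from Ankeny--Brauer--Chowla \cite{ABC56}. The closest older statement
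that we know is Motzkin's theorem \cite{Mot47} that $n-1$ of the $n$ conjugates
of an algebraic integer can be approximately prescribed. It places no condition
on the last conjugate, and so does not control the determinant.

We now explain how the matrices lead to Liouville domains. The definition, the
proposition and the example below are due to Huang \cite{Hua19}. Only the
treatment of the boundary is different: we obtain it as a regular level set.

\begin{definition}
Let $M$ be a compact manifold with nonempty boundary, interior $U$ and contact
form $\alpha$. A \emph{contraction} is an embedding $\phi:M\to U$ with
$\phi^*\alpha=e^{-g}\alpha$ for a function $g>0$.
\end{definition}

Given a contraction, put $K\coloneqq\bigcap_{j\geq0}\phi^j(M)$ and
$m\coloneqq\min g>0$. The open embedding
\[
\Phi:\Rbb\times U\to\Rbb\times U,\qquad \Phi(s,x)\coloneqq(s+g(x),\phi(x)),
\]
preserves $\eta\coloneqq e^s\alpha$ and $X=\p_s$. Let $\pi:\Rbb\times U\to V$ be
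the quotient by the equivalence relation generated by $z\sim\Phi(z)$. This
relation is the union of the graphs of the $\Phi^j$, $j\geq0$, and their
transposes. Since $\Phi^j$ raises $s$ by at least $jm$, the union is locally
finite and hence closed. Moreover $\pi$ is open, and it is injective on slabs of
height less than $m$. Thus $V$ is a Hausdorff manifold, $\pi$ is a local
diffeomorphism, and $\eta$ and $X$ descend to $V$.

Extend $g\circ\phi^{-1}$ from $\phi(M)$ to a smooth function $G:M\to[0,\infty)$
which vanishes near $\p M$, and define the \emph{partial mapping torus}
\[
W\coloneqq\pi\bigl(\{(s,x)\mid x\in\supp G,\ 0\leq s\leq G(x)\}\bigr).
\]
In \cite{Hua19} the extension is positive, and the vertical boundary is
afterwards tilted and its corners rounded. Letting $G$ fall to zero does the
work of both operations.

\begin{prop}\label{prop:domain}
$(W,\eta)$ is a Liouville domain with smooth boundary. Its skeleton is
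$\pi(\Rbb\times K)$, the mapping torus of $\phi|_K$.
\end{prop}

\begin{proof}
Set $h\coloneqq\sum_{j\geq0}G\circ\phi^{-j}$, where the $j$-th term is extended
by zero outside $\phi^j(M)$. Each term is smooth, the sum is locally finite off
$K$, and
\[
h\circ\phi=h+g.
\]
In particular $h\geq jm$ on $\phi^j(M)$, which is a neighborhood of $K$. So
$h:M\to[0,\infty]$ is continuous, infinite exactly on $K$, and smooth elsewhere.
The $\Phi$-invariant function $s-h(x)$ descends to a continuous function
$F:V\to[-\infty,\infty)$, and $dF(X)=1$ wherever $F$ is finite.

We claim that $W=\{F\leq0\}$. One inclusion follows from $G\leq h$. For the
other, apply $\Phi$ repeatedly to represent a point of $\{F\leq 0\}$ by $(s,x)$
with $0<s\leq h(x)$. If $s\leq G(x)$, the point lies in $W$. Otherwise
$h(x)>G(x)$, so $x=\phi(x')$ for some $x'\in M$, and $s'\coloneqq s-g(x')$
satisfies $0<s'\leq h(x')$. As $h$ vanishes on $\p M$, we have $x'\in U$, so
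$(s',x')$ is another representative of the same kind. Each such replacement
lowers $s$ by at least $m$, so the process ends, and the claim follows.

Now $W$ is compact by its definition, and $X$ points transversely out of the
smooth boundary $\{F=0\}$. A forward trajectory stays in $W$ exactly when
$F=-\infty$ along it, that is, when it lies in $\pi(\Rbb\times K)$.
\end{proof}

The admissible functions $G$ form a convex set and $h$ depends linearly on $G$,
so the deformation class of $W$ does not depend on this choice.

\begin{exam}[Torus bundle domains]
Take $A$ from Theorem \ref{thm:main}, and a basis $\beta_1,\dots,\beta_n$ of
constant $1$-forms on $T^n$ with $A^*\beta_i=\lambda_i\beta_i$. On
$M=D^{n-1}\times T^n$ consider
\[
\alpha=\beta_n+\sum_{i<n}y_i\beta_i,\qquad
\phi(y,x)=\Bigl(\tfrac{\lambda_n}{\lambda_1}y_1,\dots,
\tfrac{\lambda_n}{\lambda_{n-1}}y_{n-1},Ax\Bigr).
\]
The form $\alpha$ is contact because the $\beta_i$ are a basis, and
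$\phi^*\alpha=\lambda_n\alpha$. Condition (3) and $\det A=1$ give
$0<\lambda_n<1$ and $\abs{\lambda_n/\lambda_i}<1$ for $i<n$. Hence $\phi$ is a
contraction with $K=\{0\}\times T^n$. By Proposition \ref{prop:domain} we get a
$2n$-dimensional Liouville domain $W_A$ whose skeleton is the mapping torus of
$A$, a closed $(n+1)$-manifold. Setting $y=0$ retracts $W_A$ onto its skeleton.
Therefore $H_{n+1}(W_A;\Zbb/2)\neq0$, and $W_A$ carries no Weinstein structure.
\end{exam}

\appendix

\section{Real spectrum from simple poles}\label{app}

The idea is to put a simple pole wherever an eigenvalue is wanted, including at
$0$ and at $\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\leq i\leq n-2$ choose distinct rationals $r_i=a_i/b_i\notin\{0,\pm1\}$
with $\abs{r_i-\mu_i}<\epsilon$, where $a_i,b_i\in\Zbb$ and $a_i>0$. Put
\[
q(x)\coloneqq x\prod_{i=1}^{n-2}(a_i-b_ix),\qquad
f(x)\coloneqq\frac{(-x)^n+1}{q(x)},
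\]
so that $q(x)=x$ if $n=2$. The numerator has no real zero except possibly $1$,
and $\deg q=n-1$. Hence $f$ has $n$ simple poles on $\Rbb\cup\{\infty\}$, namely
$r_1,\dots,r_{n-2}$, $r_{n-1}\coloneqq\infty$ and $r_n\coloneqq0$.

At a simple pole, $f$ tends to $+\infty$ from one of the two sides. At $0$ this
is the positive side, because $q'(0)>0$. Choose disjoint open intervals
$I_1,\dots,I_n\subset\Rbb$ containing no poles, with $I_i$ adjacent to $r_i$ on
that side (so $I_{n-1}$ is a half-line). Take them so close to the poles that
(1)--(3) hold for all $\lambda_i\in I_i$. By the intermediate value theorem,
each $f(I_i)$ contains all sufficiently large numbers. So for a large integer
$k$ there are $\lambda_i\in I_i$ with $f(\lambda_i)=k$, and these are $n$
distinct real roots of
\[
P(x)\coloneqq(-x)^n-k\,q(x)+1\in\Zbb[x].
\]

Let $A$ be the companion matrix of the monic polynomial $(-1)^nP$. It has
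integer entries and $\det(A-xI)=P(x)$. Thus $\det A=P(0)=1$, and the eigenvalues
of $A$ are the $\lambda_i$. As they are real and distinct, $A$ has a real
eigenbasis, which has determinant $1$ after one vector is rescaled.
\end{proof}

\begin{exam}
For $n=2$ the proof gives $P=x^2-kx+1$. For $n=3$ and $r_1=1/2$ it gives
\[
-P=x^3-2kx^2+kx-1,\qquad
A=\begin{pmatrix}0&0&1\\1&0&-k\\0&1&2k\end{pmatrix}.
\]
When $k=100$ the eigenvalues are approximately $0.491$, $199.5$ and $0.0102$.
\end{exam}

\end{document}
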